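# Exact Topological Inference: Limit Laws for Multiparameter Persistence Without Morse Conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The distance-to-a-measure (DTM), the kernel density estimator and the multicover filtration describe the topology of a distribution $P$ in a way that resists noise. Chazal et al. (2014) found the limit law of the topological error for a kernel estimator with one fixed bandwidth whose mean is a Morse function. We remove both restrictions. When the smoothing parameter varies, the target is a two-parameter persistence module $M$, and the error of its empirical version $\hat M$ is measured by the interleaving distance $d_I$. We prove that $\sqrt n\,d_I(\hat M,M)$ converges in distribution. For kernels this holds for every $P$. For the DTM and the multicover it holds for every tame $P$, which includes any distribution observed with Gaussian noise and uniform clutter. Subsampling then gives confidence sets with asymptotically exact coverage, whereas the bottleneck bootstrap can have coverage near zero. The proof rests on a new structural theorem: the interleaving distance is definable in o-minimal families, and hence Hadamard directionally differentiable, in any number of parameters. For kernels we also compute the generic limit and give a uniformly valid bootstrap that needs no topological computation.

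*Keywords:* multiparameter persistence, interleaving distance, subsampling, o-minimality.

## 1. Introduction

Consider a sample from a circle in the plane, and suppose that we want a confidence statement about the loop we see in it. The usual recipe is to smooth the data, compute the persistence diagram of the smoothed function, and resample to assess the error. Two difficulties appear even here. The smoothed population function is constant along a ring, so it is not a Morse function and the available limit theory does not apply. The answer also depends on a smoothing parameter, which is usually chosen after looking at the data.

The recipe comes from Chazal, Fasy, Lecci, Michel, Rinaldo and Wasserman (2014), cited below as CFL+. They smooth with the DTM of Chazal, Cohen-Steiner and Mérigot (2011) or with a kernel, as in Phillips, Wang and Zheng (2015). They give two confidence sets. The first, following Fasy et al. (2014), combines a sup-norm band with the stability theorem and can be very conservative. The second, the bottleneck bootstrap, targets the topological error itself. CFL+ justify it for a kernel estimator with a fixed bandwidth and a Morse mean, but not for the DTM. They describe the choice of the smoothing parameter as unsolved and suggest letting it vary.

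Letting it vary leads to multiparameter persistence (Carlsson and Zomorodian, 2009). There is then no persistence diagram, and the role of the bottleneck distance is played by the interleaving distance (Lesnick, 2015). Consistency in this distance is known (Lesnick, 2012; Blumberg and Lesnick, 2024). Central limit theorems are known for numerical summaries, such as persistent Betti numbers (Botnan and Hirsch, 2024) and averages of landscapes (Vipond, 2020; García-Redondo, Monod and Wang, 2025). Pegoraro, Conforti and Carrière (2026) derive interleaving confidence regions for Reeb graphs from stability bounds. We know of no limit law for the multiparameter interleaving distance itself. The obstacle is that this distance is defined by the solvability of infinitely many quadratic equations, and is NP-hard to compute even for finite data (Bjerkevik, Botnan and Kerber, 2020).

Our main result gives such a limit law, without any genericity condition. Take the noise model of CFL+,
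$$
P=\pi R+(1-\pi)\,Q\star\mathcal N(0,\sigma^2I),\qquad \pi<1,\ \sigma>0, \tag{1}
$$
where $R$ is, for example, uniform on a box. **Nothing is assumed about $Q$.** For the homology of the DTM, kernel and multicover bifiltrations we show that
$$
\sqrt n\,d_I(\hat M,M)\rightsquigarrow L,\qquad
\mathbb P\Big(d_I(\hat M,M)\le \frac{\hat c_\alpha}{\sqrt n}\Big)\to1-\alpha,
$$
where $L$ has a continuous distribution and $\hat c_\alpha$ is obtained by subsampling. In more detail:

1. The interleaving distance is definable in definable families (Theorem 4). It is therefore Hadamard directionally differentiable (Theorem 5).
2. The limit law holds for all three bifiltrations (Theorem 7). Fixing the smoothing parameter gives the limit law of the bottleneck distance for the DTM, and for the kernel estimator under every $P$.
3. Subsampling gives asymptotically exact confidence sets, simultaneously over the smoothing parameter (Theorem 8 and Corollary 9).
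4. For kernels, the generic limit is a weighted supremum of a Gaussian process over the critical set (Theorem 11). This yields a computable bootstrap that is valid uniformly in $P$ (Theorem 13).
5. The bottleneck bootstrap fails on the circle (Theorem 14).
6. One can test whether two different distributions have the same persistent homology (Corollary 15).

Several ideas have precedents. Drton (2009) used semialgebraic geometry to obtain limit laws at singular points of parametric models. Carrière et al. (2020) used o-minimality for barcodes on a fixed finite complex, and Leygonie, Oudot and Tillmann (2022) differentiated barcodes at generic functions. Lemma 2 is an o-minimal form of a constructibility theorem of Banerjee and Basu (2024). Lemma 3 is in the spirit of Berkouk and Petit (2021). Petit, Schapira and Waas (2021) used constructibility to show that the infimum defining the distance between two fixed sheaves is attained. The directional delta method is due to Shapiro (1991) and Dümbgen (1993), and subsampling to Politis and Romano (1994).

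*Notation.* For $a,b\in\mathbb R^p$, the relations $a\le b$ and $a<b$ and the maximum $a\vee b$ are coordinatewise. The vector $a+\epsilon$ has $\epsilon$ added to every coordinate. The sample is $X_1,\dots,X_n\sim P$, its empirical measure is $P_n$, and $\rightsquigarrow$ denotes weak convergence.

**Remark.** As in CFL+, the target is the topology attached to $P$, not to the noiseless $Q$. The range of the smoothing parameter does not change with $n$.

## 2. Background

### 2.1 Filtrations and Interleavings

A *filtration* is a family $(A_a)_{a\in\mathbb R^p}$ of subsets of $\mathbb R^d$ with $A_a\subset A_b$ for $a\le b$. Fix a functor $H$ on topological spaces that sends homotopic maps to the same morphism. The main example is *homology*, meaning singular homology over a field, in one degree ($H_j$) or in all degrees ($H_*$). The choice $H=\pi_0$ gives cluster trees. The *module* $M=HA$ consists of the objects $M_a=H(A_a)$ and the morphisms $M_{a,b}:M_a\to M_b$ induced by inclusion.

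An *$\epsilon$-interleaving* of $M$ and $N$ consists of morphisms $\phi_a:M_a\to N_{a+\epsilon}$ and $\psi_a:N_a\to M_{a+\epsilon}$ such that
$$
N_{a+\epsilon,b+\epsilon}\,\phi_a=\phi_b\,M_{a,b}\quad(a\le b),\qquad \psi_{a+\epsilon}\,\phi_a=M_{a,a+2\epsilon}, \tag{2}
$$
and such that the same identities hold with $(M,\phi)$ and $(N,\psi)$ exchanged. It follows that
$$
M_{a-\epsilon,b+\epsilon}\ \text{ factors through }\ N_{a,b}\qquad(a\le b). \tag{3}
$$
The *interleaving distance* $d_I(M,N)$ is the infimum of such $\epsilon$. It satisfies the triangle inequality. For $p=1$ and finite-dimensional homology it equals the bottleneck distance between the diagrams (the isometry theorem; Lesnick, 2015).

### 2.2 Definable Sets and Tame Distributions

*Definable* means definable in the o-minimal structure $\mathbb R_{\rm an,exp}$ (van den Dries and Miller, 1994). Semialgebraic functions, the exponential, and restrictions of analytic functions to compact boxes are definable. So is everything obtained from them by first-order formulas, including suprema and infima. Objects definable without the unrestricted exponential are called *globally subanalytic*. We use four facts from van den Dries (1998, Chapters 3, 6 and 9).

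- **(O1)** A definable set is Borel. It has finitely many path components, each definable.
- **(O2)** A finite definable partition of a subset of $\mathbb R^l\times\mathbb R^p$ can be refined into finitely many cells. Each nonempty fiber $D_\tau\subset\mathbb R^p$ of a cell $D$ is connected, and is either open or nowhere dense.
- **(O3)** (Hardt triviality.) Given a definable family of sets $(A_y)$, the parameter space has a finite definable partition with the following property. Over each piece $Y$ there is a homeomorphism $Y\times F_Y\to\{(y,x):y\in Y,\ x\in A_y\}$ that commutes with the projections to $Y$.
- **(O4)** A bounded definable function on $(0,1)$ has a limit at $0$.

Call $P$ *tame* if $z\mapsto\int\varphi(z,y)\,dP(y)$ is definable for every bounded semialgebraic $\varphi$ that vanishes for $y$ outside a bounded set. Kaiser (2012) studies a closely related notion. Finite mixtures of tame distributions are tame.

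**Lemma 1 (Tame Distributions).** *Suppose that the restriction of $P$ to each closed ball has a bounded, globally subanalytic density $\rho$ with respect to $j$-dimensional Hausdorff measure on a globally subanalytic set $V$ of dimension $j$. Then $P$ is tame. In particular, (1) is tame for every $Q$ and every tame $R$.*

*Proof.* We may assume that $\varphi\ge0$. The integral is then the $(j+1)$-volume of $\{(y,v):y\in V,\ 0\le v\le\varphi(z,y)\rho(y)\}$. Comte, Lion and Rolin (2000) proved that finite volumes in a globally subanalytic family are polynomials in globally subanalytic functions of $z$ and their logarithms. Such functions are definable.

The density of $Q\star\mathcal N(0,\sigma^2I)$ extends to an entire function, because $|\exp(-\sum_i(x_i-y_i)^2/2\sigma^2)|\le\exp(\|\mathrm{Im}\,x\|^2/2\sigma^2)$ for complex $x$. Its restriction to a ball is thus globally subanalytic. ∎

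### 2.3 Three Robust Bifiltrations

Fix a nonempty compact semialgebraic window $\mathcal X\subset\mathbb R^d$. For an interval $S=[s_0,s_1]$ and a bounded $f:\mathcal X\times S\to\mathbb R$, put
$$
A(f)_{(s,u)}=\{x\in\mathcal X:\ f(x,s')\le u\text{ for some }s'\in S\text{ with }s'\le s\}.
$$
If $f$ is nonincreasing in $s$, this is a sublevel set of $f(\cdot,\min(s,s_1))$ for $s\ge s_0$, and it is empty for $s<s_0$. If $s_0=s_1$, then $d_I$ is the one-parameter distance, which for homology is the bottleneck distance.

Each filtration below has the form $A[\theta]=A(f_\theta)$. Here $\theta$ is a bounded function on a compact set $Z$, with population value $\theta_P(z)=\int k_z\,dP$.

**(K) Kernel.** Let $0<s_0\le s_1$, $Z=\mathcal X\times S$, $k_{x,s}(y)=\exp(-\|x-y\|^2/2s^2)$ and $f_\theta=-\theta$. We obtain the superlevel sets of the unnormalized kernel estimator at all bandwidths in $S$.

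**(M) Multicover** (Sheehy, 2012). Let $0=s_0<s_1$, $Z=\mathcal X\times S$, $k_{x,s}(y)=1\{\|x-y\|\le s\}$ and $f_\theta=-\theta$. At index $(r,-m)$ we obtain the set of $x$ with $P(B(x,r))\ge m$.

**(D) DTM.** Let $0<m_0\le m_1<1$ and $S=[-m_1,-m_0]$. Let $F_x$ be the distribution function of $\|X_1-x\|^2$, and put $k_{x,q}(y)=(q-\|x-y\|^2)_+$. Then
$$
\delta^2_{P,m}(x)=\frac1m\int_0^mF_x^{-1}(v)\,dv=\max_{q\ge0}\Big\{q-\frac{\theta_P(x,q)}m\Big\}.
$$
Indeed, $\theta_P(x,q)=\int_0^qF_x$, so the maximand is concave with a maximum at $q=F_x^{-1}(m)$.

Suppose that $P$ has no atom of mass $\ge m_0$. Choose $\kappa>0$ with $\delta^2_{P,m_0}\ge2\kappa$ on $\mathcal X$. Choose $q_1$ so that all the balls $B(x,\sqrt{q_1})$, $x\in\mathcal X$, contain a fixed set of mass greater than $m_1$. Let $Z=\mathcal X\times[0,q_1]$ and
$$
f_\theta(x,-m)=\Big[\kappa\vee\sup_{0\le q\le q_1}\Big\{q-\frac{\theta(x,q)}m\Big\}\Big]^{1/2}.
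$$
For $\theta_P$ this is $\delta_{P,m}(x)$. For $\theta_{P_n}$ it is $\delta_{P_n,m}(x)$ with probability tending to one, so the truncations do not affect our asymptotic statements.

We write $\hat\theta=\theta_{P_n}$, $M=HA[\theta_P]$ and $\hat M=HA[\hat\theta]$. Our assumption on $P$ is the following.

**(A)** In case (K), $P$ is arbitrary. In case (M), $P$ is tame. In case (D), $P$ is tame and has no atom of mass $\ge m_0$.

If $\mathcal X$ is convex and contains the support of $P$, the window loses nothing. Moving $x$ toward its nearest point in $\mathcal X$ does not increase its distance to any point of the support, so the filtration of $\mathbb R^d$ deformation retracts onto that of $\mathcal X$. If also $s_1\ge\operatorname{diam}\mathcal X$, then (M) is the entire multicover bifiltration, with all radii and all masses.

## 3. Definability of the Interleaving Distance

A family of filtrations $(A^t)_{t\in T}$ is *definable* if $\{(t,a,x):x\in A^t_a\}$ is definable. We show that, in such a family, the infinite system (2) can be replaced by one of finitely many finite systems.

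**Lemma 2 (Finitely Many Maps).** *Let $(A^t)$ be definable and let $M^t=HA^t$. There are a finite definable partition of $T\times\mathbb R^p$, an object $V_Y$ for each piece $Y$, and identifications $M^t_a\cong V_Y$ for $(t,a)\in Y$, under which:*

1. *$M^t_{a,b}$ takes finitely many values as $(t,a,b)$ varies, each on a definable set;*
2. *$M^t_{a,b}$ is the identity if the segment from $(t,a)$ to $(t,b)$ lies in one piece.*

*Proof.* Apply (O3). Let $\chi_{t,a}:F_Y\to A^t_a$ be the resulting homeomorphisms, and use them to identify $M^t_a$ with $V_Y=H(F_Y)$. For pieces $Y$ and $Y'$, consider the definable set
$$
R_{YY'}=\{(t,a,b):\ (t,a)\in Y,\ (t,b)\in Y',\ a\le b\}.
$$
On this set $M^t_{a,b}=H(\chi_{t,b}^{-1}\chi_{t,a})$. The point $\chi_{t,b}^{-1}\chi_{t,a}(y)$ depends continuously on $(t,a,b,y)\in R_{YY'}\times F_Y$. A path in $R_{YY'}$ therefore gives a homotopy, and $M^t_{a,b}$ is constant on path components. Part 1 follows from (O1). For part 2, use the path $\lambda\mapsto(t,a,a+\lambda(b-a))$ in $R_{YY}$, which starts at the identity map. ∎

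Say that $M$ and $N$ are *$\epsilon$-interleaved on* $U\subset\mathbb R^p$ if $\phi_a$ and $\psi_a$ are given for $a\in U$ and satisfy all the interleaving identities that involve only these morphisms.

**Lemma 3 (Interleaving on a Dense Set).** *If $M$ and $N$ are $\epsilon$-interleaved on an open dense set $U$, then $d_I(M,N)\le\epsilon$.*

*Proof.* Fix $\eta>0$. Given $a\in\mathbb R^p$, choose $a'\in U$ with $a<a'<a+\eta$ and put
$$
\tilde\phi_a=N_{a'+\epsilon,\,a+\epsilon+\eta}\;\phi_{a'}\;M_{a,a'}.
$$
By the first identity in (2), this is unchanged when $a'$ is replaced by a smaller choice. Any two choices have a third below them, since $U$ is dense. So $\tilde\phi_a$ is well defined. If $a\le b$, we can choose $a'\le b'$, which gives the first identity for $\tilde\phi$. Define $\tilde\psi$ in the same way.

For the second identity, take $a'$ in the dense set $U\cap(U-\epsilon)$. Let $b=a+\epsilon+\eta$ and let $b'$ be a choice for $b$. Then
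$$
\psi_{b'}\,N_{a'+\epsilon,b'}\,\phi_{a'}=M_{a'+2\epsilon,b'+\epsilon}\,\psi_{a'+\epsilon}\,\phi_{a'}=M_{a',b'+\epsilon}.
$$
Hence $\tilde\psi_b\tilde\phi_a=M_{a,a+2\epsilon+2\eta}$. By symmetry, $\tilde\phi$ and $\tilde\psi$ form an $(\epsilon+\eta)$-interleaving. ∎

**Theorem 4 (Definability).** *Let $(A^t)$ and $(B^t)$, $t\in T$, be definable families of filtrations with any number $p$ of parameters. Then $t\mapsto d_I(HA^t,HB^t)\in[0,\infty]$ is definable.*

*Proof.* Apply Lemma 2 to $M^t=HA^t$ and to $N^t=HB^t$. Write $\tau=(t,\epsilon)$. By (O2), partition $T\times[0,\infty)\times\mathbb R^p$ into cells $D$ on each of which the pieces containing $(t,a)$ and $(t,a+\epsilon)$ are constant, for both families. Let $U_\tau$ be the union of the open fibers $D_\tau$. It is open and dense. Define
$$
\mathcal I=\{\tau:\ M^t\text{ and }N^t\text{ are }\epsilon\text{-interleaved on }U_\tau\}.
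$$
An $\epsilon$-interleaving restricts to $U_\tau$. Together with Lemma 3, this gives
$$
d_I(M^t,N^t)=\inf\{\epsilon:(t,\epsilon)\in\mathcal I\}.
$$
It suffices to prove that $\mathcal I$ is definable.

Consider an interleaving on $U_\tau$. Let $a$ and $a'$ lie in an open box contained in a fiber $D_\tau$, and put $b=a\vee a'$. The segments from $a$ and from $a'$ to $b$ lie in the box. By Lemma 2, the first identity in (2) reduces to $\phi_a=\phi_b=\phi_{a'}$. Since $D_\tau$ is connected, $\phi_a$ equals a single morphism $\phi_D$ on all of $D_\tau$. Likewise $\psi_a=\psi_D$.

An interleaving on $U_\tau$ is therefore the same as a solution of the following system. There are unknowns $\phi_D,\psi_D$ for each cell whose fiber $D_\tau$ is open and nonempty. Their domains and codomains depend only on $D$. For such cells $D$ and $D'$, the equations are:

- $\nu\,\phi_D=\phi_{D'}\,\mu$, if there are $a\le b$ with $a\in D_\tau$, $b\in D'_\tau$, $M^t_{a,b}=\mu$ and $N^t_{a+\epsilon,b+\epsilon}=\nu$;
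- $\psi_{D'}\,\phi_D=\mu$, if there is $a\in D_\tau$ with $a+\epsilon\in D'_\tau$ and $M^t_{a,a+2\epsilon}=\mu$;
- the same equations with $(M,\phi)$ and $(N,\psi)$ exchanged.

By Lemma 2, $\mu$ and $\nu$ range over a finite list that does not depend on $\tau$. So there are finitely many possible unknowns and equations. Each is present for a definable set of $\tau$, since the conditions above are first-order. The parameter space thus splits into finitely many definable sets, on each of which the system is the same. The set $\mathcal I$ is the union of those on which the system is solvable. ∎

The proof never has to decide which systems are solvable. This is why the computational hardness of $d_I$ causes no difficulty.

## 4. Hadamard Differentiability and the Limiting Distribution

Let $Z$ be a compact definable set. Call a map $\theta\mapsto A[\theta]$ from $\ell^\infty(Z)$ to $p$-parameter filtrations *admissible* if it takes definable families to definable families and, for some constant $C$,
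$$
A[\theta]_a\subset A[\theta']_{a+C\|\theta-\theta'\|_\infty}\qquad\text{for all }\theta,\theta',a. \tag{4}
$$
The maps (K), (M) and (D) are admissible, because they are given by first-order formulas and $\theta\mapsto f_\theta$ is Lipschitz.

Put $\mathsf d(\theta,\theta')=d_I(HA[\theta],HA[\theta'])$. By (4), $\mathsf d(\theta,\theta')\le C\|\theta-\theta'\|_\infty$. Let $\mathbb D$ be the closure in $\ell^\infty(Z)$ of the bounded definable functions. It is a linear space that contains the polynomials, and hence all continuous functions.

**Theorem 5 (Hadamard Differentiability).** *Let $A[\cdot]$ be admissible and let $\theta,\theta'$ be bounded and definable. There is a Lipschitz, positively homogeneous $\Psi:\mathbb D^2\to\mathbb R$ such that*
$$
\frac{\mathsf d(\theta+tg_t,\ \theta'+tg'_t)-\mathsf d(\theta,\theta')}{t}\to\Psi(g,g')
$$
*whenever $t\downarrow0$ and $(g_t,g_t')\to(g,g')\in\mathbb D^2$ uniformly.*

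*Proof.* Write $\Psi_t$ for the difference quotient, as a function of the two directions. By the triangle inequality it is $C$-Lipschitz in each argument, and $\Psi_t(0,0)=0$. If $g$ and $g'$ are definable, then $t\mapsto\Psi_t(g,g')$ is bounded, and it is definable by Theorem 4. So it has a limit by (O4).

The Lipschitz constant does not depend on $t$. The convergence therefore extends to $\mathbb D^2$ and to varying directions, and the limit is Lipschitz. Homogeneity follows from $\Psi_t(\lambda g,\lambda g')=\lambda\Psi_{\lambda t}(g,g')$. ∎

When $\theta'=\theta$, we write
$$
\Phi(g)=\Psi(g,0)=\lim_{t\downarrow0}\frac{\mathsf d(\theta+tg,\theta)}t .
$$

We do not know that $\Phi$ is convex, so the usual results on the distribution of Gaussian norms are not available. Homogeneity is enough. We use two standard facts about a tight centered Gaussian element $G$ of a Banach space (Bogachev, 1998). Its support is separable and is the closure of its Cameron–Martin space. For $e\ne0$ in that space, $G=\xi e+G'$, where $\xi$ is a nondegenerate normal variable independent of $G'$. By Fubini's theorem,
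$$
\text{a Borel set that meets each line parallel to } e \text{ at most once is null.} \tag{5}
$$

**Lemma 6 (No Atoms).** *Let $\Phi$ be positively homogeneous and $C$-Lipschitz on the support $E$ of $G$. Then $\mathbb P(\Phi(G)=v)=0$ for every $v\neq0$.*

*Proof.* For $e$ in the Cameron–Martin space, let $E_e=\{g\in E:\Phi(g)=v,\ C\|g-e\|<|v|\}$. This set is empty if $e=0$. If $g\in E_e$ and $\lambda>0$, then
$$
|\Phi(g+\lambda e)-(1+\lambda)v|=|\Phi(g+\lambda e)-\Phi(g+\lambda g)|<\lambda|v|.
$$
So $\Phi(g+\lambda e)\ne v$, and $E_e$ is null by (5). As $e$ runs through a countable dense set, the sets $E_e$ cover $\{\Phi=v\}$. ∎

We now return to (K), (M) and (D). Let $\mathbb G$ be the centered Gaussian process on $Z$ with covariance $\mathrm{Cov}_P(k_z,k_{z'})$. When $H$ is homology, call $M$ *nontrivial* if $M_{(s,u)}\ne0$ on a nonempty open set of indices, with $u<0$ in case (M).

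**Theorem 7 (Limiting Distribution).** *Assume (A). Then:*

1. *$\sqrt n\,d_I(\hat M,M)\rightsquigarrow L=\Phi(\mathbb G)$.*
2. *The distribution function of $L$ is continuous on $(0,\infty)$. It is strictly increasing on $[0,\infty)$ unless $L=0$ almost surely.*
3. *If $P$ has support $\mathbb R^d$, $H$ is homology and $M$ is nontrivial, then $L>0$ almost surely.*

*Proof.* Write $\theta=\theta_P$.

**Part 1.** In cases (M) and (D), $\theta$ is definable because $P$ is tame. In case (K), $k_z(y)$ is holomorphic in $z$ on a complex neighborhood of a box containing $Z$, and it is bounded there uniformly in $y$. So $\theta$ is analytic near that box, and hence definable, for every $P$. By Theorem 4, $\mathsf d(\hat\theta,\theta)$ is a definable function of $(X_1,\dots,X_n)$. In particular it is measurable.

In cases (K) and (D), $k_z(y)$ is bounded and Lipschitz in $z$, uniformly in $y$. In case (M), the $k_z$ are indicators of a VC class. All three classes are therefore Donsker (van der Vaart and Wellner, 1996), and $\sqrt n(\hat\theta-\theta)\rightsquigarrow\mathbb G$ in $\ell^\infty(Z)$. Moreover, $Z$ is totally bounded for $\varrho(z,z')=\|k_z-k_{z'}\|_{L^2(P)}$, and the paths of $\mathbb G$ are uniformly $\varrho$-continuous.

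We claim that $\mathbb G\in\mathbb D$. In cases (K) and (D), its paths are continuous. In case (M), $\varrho$ is definable by tameness. Finite covers by $\varrho$-balls then show that each path is a uniform limit of definable step functions. Part 1 now follows from Theorem 5 with $t=n^{-1/2}$ and the extended continuous mapping theorem (van der Vaart and Wellner, 1996, Theorem 1.11.1).

**Part 2.** Continuity follows from Lemma 6. The support of $L$ is the closure of the image under $\Phi\ge0$ of a linear space. By homogeneity it is $\{0\}$ or $[0,\infty)$.

**Part 3.** Choose a ball $B$ so large that $k_z\le\theta(z)/2$ outside $B$, for all $z$. The function
$$
e(z)=\mathrm{Cov}_P(k_z,1_B)=P(B^c)\,\theta(z)-\int_{B^c}k_z\,dP\ \ge\ \tfrac12P(B^c)\,\theta(z)
$$
lies in the Cameron–Martin space, and $P(B^c)>0$. By (5), it suffices to rule out $\Phi(g)=\Phi(g+\lambda e)=0$ with $g\in\mathbb D$ and $\lambda>0$. Suppose that this holds, and put $\theta_1=\theta+tg$ and $\theta_2=\theta_1+t\lambda e$. We find a curve along which a class is born, and show that $e$ moves it.

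By Lemma 2 and nontriviality, there is an open box $W$ on which $M$ is nonzero and all its maps are isomorphisms. Fix $b=(\bar s,\bar u)\in W$, with $\bar u<0$ in case (M). For $s$ slightly below $\bar s$, define
$$
\omega(s)=\inf\{u\le\bar u:\ M_{(s,u),b}\ne0\}.
$$
This is less than $\bar u$, and it is finite because $f_\theta$ is bounded. It is nonincreasing in $s$, so it is differentiable at some $s_*<\bar s$. For $a\le b$ near the graph of $\omega$, the map $M_{a,b}$ is nonzero if $a$ lies above the graph and zero if $a$ lies below it. The same is true of $M_{a,b'}$ for $b'\in W$ with $b'\ge a$, as one sees by mapping to $b\vee b'$.

Next, there is $\beta>0$ such that, for small $t$,
$$
f_{\theta_2}\le f_{\theta_1}-2\beta t\quad\text{wherever }f_{\theta_1}\le\bar u. \tag{6}
$$
In case (K), this holds because $\min\theta>0$. In case (M), $f_{\theta_1}\le\bar u$ forces $\theta\ge|\bar u|/2$. In case (D), $f_{\theta_1}^2\ge3\kappa/2$, while the terms with $q\le\kappa$ in the supremum defining $f_{\theta_2}^2$ are at most $\kappa+O(t)$. For the other terms, $\theta(x,q)\ge\min_x\theta(x,\kappa)>0$ because $P$ has full support. In each case $e$ is bounded below where it matters, which gives (6).

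Put $a_\pm=(s_*,\omega(s_*)\pm\beta t)$, and fix $\eta>0$ with $\eta(1+|\omega'(s_*)|)<\beta$. For small $t$, the point $a_+-\eta t$ lies above the graph of $\omega$ and $a_-+\eta t$ lies below it. Both modules $M^i=HA[\theta_i]$ are $\eta t$-interleaved with $M$ for small $t$. Let $b'=b-Ct\lambda\|e\|_\infty$. By (3), applied in both directions,
$$
M^1_{a_+,b}\ne0,\qquad M^2_{a_-,b'}=0 .
$$
But (6) and (4) give
$$
A[\theta_1]_{a_+}\subset A[\theta_2]_{a_-}\subset A[\theta_2]_{b'}\subset A[\theta_1]_b .
$$
So the first map factors through the second, which is a contradiction. ∎

## 5. Subsampling

Fix $\alpha\in(0,1)$, and let $\ell\to\infty$ with $\ell/n\to0$. For each set $K$ of $\ell$ of the observations, let $\hat M^K$ be the module computed from $K$. Let $\hat c_\alpha$ be the $1-\alpha$ quantile of the $\binom n\ell$ numbers
$$
\sqrt\ell\;d_I(\hat M^K,\hat M).
$$
Let $c_\alpha$ be the $1-\alpha$ quantile of $L$.

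**Theorem 8 (Subsampling Validity).** *Assume (A). Then $\hat c_\alpha\to c_\alpha$ in probability. If $\mathbb P(L=0)<1-\alpha$, then*
$$
\mathbb P\Big(d_I(\hat M,M)\le\frac{\hat c_\alpha}{\sqrt n}\Big)\to1-\alpha. \tag{7}
$$
*Otherwise $c_\alpha=0$, and replacing $\hat c_\alpha$ by $\hat c_\alpha\vee\eta$, for any fixed $\eta>0$, gives asymptotic coverage at least $1-\alpha$.*

*Proof.* Let $J$ be the distribution function of $L$, and let $v>0$. The fraction of sets $K$ with $\sqrt\ell\,d_I(\hat M^K,M)\le v$ is a U-statistic. Its mean tends to $J(v)$ by Theorem 7. Its variance is at most $\ell/(4n)$ by Hoeffding's variance bound. Also
$$
\max_K\sqrt\ell\,\big|d_I(\hat M^K,\hat M)-d_I(\hat M^K,M)\big|\le\sqrt\ell\,d_I(\hat M,M)=o_P(1).
$$
So the subsampling distribution function converges to $J$ in probability at each $v>0$. By Theorem 7, $J(v)>1-\alpha$ for $v>c_\alpha$, and by definition $J(v)<1-\alpha$ for $v<c_\alpha$. Hence $\hat c_\alpha\to c_\alpha$.

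If $\mathbb P(L=0)<1-\alpha$, then $c_\alpha>0$. So $J$ is continuous at $c_\alpha$, and Slutsky's lemma gives (7). In the other case the coverage tends to $J(\eta)\ge1-\alpha$. ∎

**Corollary 9 (Noise and Outliers).** *Let $P$ be given by (1), with $Q$ arbitrary and $R$ tame and without atoms. Let $H$ be $H_0$, $H_*$, or any $H_j$ for which $M$ is nontrivial. Then (7) holds for every $\alpha\in(0,1)$ in each of the cases (K), (M) and (D).*

*Proof.* Lemma 1 gives (A), and $P$ has full support. For $H_0$ and $H_*$ the module is nonzero wherever the filtration is nonempty, so it is nontrivial. Apply Theorems 7 and 8. ∎

### 5.1 Significance of Topological Features

Let $H$ be homology. On the event in (7), property (3) shows that for every $\epsilon>\hat c_\alpha/\sqrt n$,
$$
\operatorname{rank}M_{a,b}\ \ge\ \operatorname{rank}\hat M_{a-\epsilon,\,b+\epsilon}\qquad\text{for all }a\le b .
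$$
Thus a sample feature that survives from $a-\epsilon$ to $b+\epsilon$ certifies a population feature that survives from $a$ to $b$. The statement is simultaneous in $a$ and $b$, so the mass or the bandwidth may be chosen afterwards by any data-dependent rule.

## 6. Theory for Kernels

Theorem 8 requires the computation of interleaving distances. In case (K) this can be avoided. Throughout this section, $\mathcal X$ is a closed ball containing the support of $P$, and $f=-\theta_P$. We write $\nabla$ for the gradient in $x$, and $\|g\|_{C^1}$ for the largest of the sup norms of $g$, $\nabla g$ and $\partial_sg$. For $\rho\ge0$, define
$$
\Lambda_{f,\rho}(g)=\sup_{\|\nabla f(x,s)\|\le\rho}\frac{|g(x,s)|}{w_\rho(x,s)},\qquad
w_\rho=1+|\partial_sf|\,1\{s<s_1-\rho\}.
$$
Put $\Lambda=\Lambda_{f,0}$ and $\Sigma=\{(x,s):\nabla f(x,s)=0\}$. By compactness, $\Lambda_{f,\rho}(g)\downarrow\Lambda(g)$ as $\rho\downarrow0$, for continuous $g$. The set $\Sigma$ plays the role of the Pareto critical set in Cerri, Ethier and Frosini (2019).

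The next lemma refines the stability theorem. To first order, only the values of a perturbation near $\Sigma$ matter.

**Lemma 10 (Localized Stability).** *There is a constant $C$, not depending on $P$, with the following property. If $\rho\le1$, $\gamma=\|g\|_{C^1}\le\rho^2/C$, and $f+g$ is nonincreasing in $s$, then*
$$
d_I\big(HA(f),HA(f+g)\big)\le\Lambda_{f,\rho}(g)+C\gamma^2 .
$$

*Proof.* Let $\epsilon$ be the right side, with $C\ge1$ to be chosen. The distance is at most $\gamma$, so we may assume that $\epsilon\le\gamma\le\rho$. Extend all functions to $s>s_1$ by their values at $s_1$.

Put $\tau=s_0^2$. For $\lambda\in[0,1]$, consider the damped mean-shift step
$$
\mu_s^\lambda(x)=x-\lambda\tau\nabla f(x,s)=x+\frac{\lambda\tau}{s^2}\int(y-x)\,k_{x,s}(y)\,dP(y).
$$
This is a convex combination of points of $\mathcal X$, so it lies in $\mathcal X$.

Let $F$ be one of $f$ and $f+g$, let $F'$ be the other, and put $v=\|\nabla f(x,s)\|$. The Hessian of $f$ in $x$ has norm at most $1/\tau$. Using $\gamma v\le v^2/4+\gamma^2$, we get
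$$
F(\mu_s^\lambda x,s)\le F(x,s)-\lambda\tau v^2/4+\tau\gamma^2. \tag{8}
$$
The same holds for $F'$.

All second derivatives of $f$ are bounded uniformly in $P$. So if $s+\epsilon\le s_1$, then on $[s,s+\epsilon]$ we have $\partial_sF'(\mu^1_sx,\cdot)\le-|\partial_sf(x,s)|+C_0(v+\gamma)$. If $s+\epsilon>s_1$, we use only that $F'$ is nonincreasing. Let $\xi=|\partial_sf(x,s)|$ in the first case and $\xi=0$ in the second. Combining these bounds with (8), and absorbing $C_0\epsilon v$ into $\tau v^2/8+O(\gamma^2)$, gives
$$
F'(\mu^1_sx,s+\epsilon)\le F(x,s)+|g(x,s)|-\tau v^2/8-\epsilon\xi+C_1\gamma^2 .
$$
Take $C=\max(1,C_1,\tau,8/\tau)$. If $v>\rho$, then $|g|\le\tau v^2/8$. If $v\le\rho$, then $w_\rho\le1+\xi$, so $|g|-\epsilon\xi\le\Lambda_{f,\rho}(g)$. In both cases the right side is at most $F(x,s)+\epsilon$. Hence $\mu^1_s$ maps $A(F)_{(s,u)}$ into $A(F')_{(s,u)+\epsilon}$.

These maps satisfy (2) up to homotopy. For the first identity, with $(s,u)\le(s',u')$, use the homotopy $\mu^1_r$, $r\in[s,s']$. For the second, use $\mu^\lambda_{s+\epsilon}\mu^\lambda_s$, $\lambda\in[0,1]$. By (8), this sends $A(F)_{(s,u)}$ into $A(F)_{(s+\epsilon,\,u+2\tau\gamma^2)}\subset A(F)_{(s,u)+2\epsilon}$. Applying $H$ gives an $\epsilon$-interleaving. ∎

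The bound is attained to first order under the following condition. It allows tied critical values, and births and deaths of critical points as the bandwidth changes.

**(G)** The function $f(\cdot,s_1)$ is Morse. Each point of $\Sigma$ with $s<s_1$ is a limit of points $(x',s')\in\Sigma$ for which $s_0<s'<s_1$ and $f(\cdot,s')$ is Morse.

**Theorem 11 (Explicit Limit).** *Suppose that $P$ is supported in the interior of $\mathcal X$ and is not a point mass. Then $\Phi(g)\le\Lambda(g)$ for all continuous $g$. If $H=H_*$ and (G) holds, there is equality, and*
$$
\sqrt n\,d_I(\hat M,M)\rightsquigarrow\sup_{(x,s)\in\Sigma}\frac{|\mathbb G(x,s)|}{w_0(x,s)} .
$$

For $s_0=s_1$ this reduces to the limit found by CFL+.

*Proof.* Both $\Phi$ and $\Lambda$ are Lipschitz, so we may take $g$ to be a polynomial. Since $\partial_sf<0$ on $Z$, the function $f-tg$ is nonincreasing in $s$ for small $t$. Lemma 10 gives $\Phi(g)\le\Lambda_{f,\rho}(g)$ for each $\rho\in(0,1]$. Let $\rho\downarrow0$.

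For the reverse inequality, let $(x_*,s_*)\in\Sigma$ with $f(\cdot,s_*)$ Morse, where either $s_0<s_*<s_1$ or $s_*=s_1$. By (G), it suffices to show that $\Phi(g)\ge|g(x_*,s_*)|/w_0(x_*,s_*)$.

Suppose first that $s_*<s_1$, and put $u_*=f(x_*,s_*)$. An $\epsilon$-interleaving restricts to the line $\lambda\mapsto(s_*+\lambda,u_*+\lambda)$. For small $t$ and $|\lambda|$, the filtration $A(f-tg)$ on this line consists of the sets $\{\zeta_t\le\lambda\}$, where $\zeta_t(x)$ solves
$$
(f-tg)(x,s_*+\zeta)=u_*+\zeta .
$$
Near the level $\{\zeta_0=0\}$ this solution is smooth in $(t,x)$. Its gradient is a positive multiple of $\nabla(f-tg)$, so it points outward on $\partial\mathcal X$. On that level, $\partial_t\zeta_t|_{t=0}=-g/w_0$.

The critical points of $\zeta_0$ at level $0$ are those of $f(\cdot,s_*)$ at level $u_*$. Call them $x_1=x_*,\dots,x_r$. They are nondegenerate. Choose $\beta>0$ so that there are no others with $|\zeta_0|\le\beta$. For small $t$, the function $\zeta_t$ has exactly $r$ critical points with values in $(-\beta/2,\beta/2)$. They are nondegenerate, and their values are
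$$
-t\,\frac{g(x_i,s_*)}{w_0(x_i,s_*)}+O(t^2),\qquad i=1,\dots,r. \tag{9}
$$

By Morse theory, each nondegenerate critical point contributes exactly one endpoint to the barcode of $H_*$. So at $t=0$ there are $r$ bars with an endpoint at $0$, each of length at least $\beta$. A matching of cost $\epsilon<\beta/2$ pairs them with $r$ distinct bars of the perturbed barcode, each having an endpoint in $[-\epsilon,\epsilon]$. These endpoints exhaust the list (9). By the isometry theorem,
$$
\mathsf d(\theta_P+tg,\theta_P)\ge t\,\frac{|g(x_*,s_*)|}{w_0(x_*,s_*)}-O(t^2).
$$

If $s_*=s_1$, use the line $(s_1+1+\lambda,u_*+\lambda)$. Then $\zeta_t=(f-tg)(\cdot,s_1)-u_*$, and the same argument applies with $w_0=1$. The limit law follows from Theorem 7. ∎

**Remark 12.** Condition (G) is generic. Let $y_1,\dots,y_r$ be interior points of $\mathcal X$ that lie on no common quadric, and consider the distributions proportional to $P+\sum_iv_i\delta_{y_i}$. The kernel is $e^{\langle x,y\rangle/s^2}$ times positive functions of $x$ and of $y$. So at each $(x,s)$, the 2-jets in $x$ of the functions $k_{x,s}(y_i)$ span all 2-jets. By the parametric transversality theorem, for almost every $v\in(0,1)^r$ the functions $f(\cdot,s_0)$ and $f(\cdot,s_1)$ are Morse and, if $s_0<s_1$, the set $\Sigma$ is a smooth curve with finitely many degenerate points. This implies (G).

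We can now bootstrap the supremum over an estimate of $\Sigma$, as in the contact-set method of Linton, Song and Whang (2010). Let $\rho_n\to0$ with $\rho_n^2\sqrt n\to\infty$. Let $\hat f=-\hat\theta$, and let $\hat f^*$ be its version from an ordinary bootstrap sample. Define $\tilde c_\alpha$ as the conditional $1-\alpha$ quantile of
$$
\Lambda_{\hat f,2\rho_n}\big(\sqrt n(\hat f^*-\hat f)\big).
$$

**Theorem 13 (Critical-Set Bootstrap).** *For every $\eta>0$,*
$$
\liminf_{n\to\infty}\ \inf_P\ \mathbb P\Big(d_I(\hat M,M)\le\frac{\tilde c_\alpha+\eta}{\sqrt n}\Big)\ge1-\alpha,
$$
*where the infimum is over all distributions on $\mathcal X$. Under the conditions for equality in Theorem 11, $\tilde c_\alpha\to c_\alpha$ in probability. If in addition $L$ is not almost surely zero, then (7) holds with $\tilde c_\alpha$ in place of $\hat c_\alpha$.*

*Proof.* By compactness, it suffices to prove the bound along sequences $P^{(n)}$ that converge weakly to some $P$. Put $f_n=-\theta_{P^{(n)}}$.

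The map $y\mapsto k_\cdot(y)$ is continuous from the compact set $\mathcal X$ to a Sobolev Hilbert space, on a neighborhood of $Z$, that embeds in $C^1$. The Hilbert space central limit theorem for triangular arrays gives $\mathbb G_n=\sqrt n(\hat f-f_n)\rightsquigarrow\mathbb G$ in $C^1$. The empirical measures also converge weakly to $P$, in probability. So the same theorem gives $\mathbb G_n^*=\sqrt n(\hat f^*-\hat f)\rightsquigarrow\mathbb G$, conditionally in probability.

Let $\gamma_n=\|\hat f-f_n\|_{C^1}=O_P(n^{-1/2})$ and $\Lambda_n=\Lambda_{f_n,\rho_n}$. By Lemma 10,
$$
\sqrt n\,d_I(\hat M,M)\le\Lambda_n(\mathbb G_n)+o_P(1).
$$
When $\gamma_n\le\rho_n$, comparing the sets and the weights gives
$$
(1+\gamma_n)^{-1}\Lambda_{f_n,\rho_n}\le\Lambda_{\hat f,2\rho_n}\le(1+\gamma_n)\,\Lambda_{f_n,3\rho_n}. \tag{10}
$$

The functionals $\Lambda_n$ are nonrandom and 1-Lipschitz. So the Lévy distance between the law of $\Lambda_n(\mathbb G_n)$ and the conditional law of $\Lambda_n(\mathbb G_n^*)$ tends to zero in probability. Fix a small $\beta>0$. By (10), with probability tending to one, $\tilde c_\alpha+\eta/2$ is at least the $1-\alpha-\beta$ quantile of $\Lambda_n(\mathbb G_n)$. The coverage is therefore at least $1-\alpha-\beta-o(1)$. Let $\beta\downarrow0$.

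For fixed $P$, the functionals $\Lambda_{f,\rho_n}$ and $\Lambda_{f,3\rho_n}$ are 1-Lipschitz and converge to $\Lambda$ on continuous functions. By (10), the bootstrap statistic converges conditionally to $\Lambda(\mathbb G)=L$. The quantiles converge by Theorem 7, as in the proof of Theorem 8. Finally, if $L$ is not almost surely zero, then $\mathbb G(z)$ has positive variance for some $z\in\Sigma$, so $\mathbb P(L=0)=0$. ∎

## 7. The Bottleneck Bootstrap

The bottleneck bootstrap uses resamples of size $n$. Its critical value $\hat t_\alpha$ is the conditional $1-\alpha$ quantile of $T_n^*=\sqrt n\,d_I(\hat M^*,\hat M)$. Put $T_n=\sqrt n\,d_I(\hat M,M)$. The example from the introduction shows that the Morse hypothesis of CFL+ cannot simply be dropped for this method.

**Theorem 14 (The Circle).** *Let $P$ be uniform on the unit circle, let $\mathcal X=B(0,2)\subset\mathbb R^2$, and let $H=H_1$. Use (K) with a single bandwidth $h<1/\sqrt2$. Then subsampling satisfies (7) for every $\alpha$, but*
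$$
\lim_{h\to0}\ \limsup_{n\to\infty}\ \mathbb P(T_n\le\hat t_\alpha)=0 .
$$

*Proof.* With $r=\|x\|$ we have $\theta_P(x)=e^{-(1+r^2)/2h^2}I_0(r/h^2)$, where $I_0$ is the modified Bessel function. By the product formula for $I_0$, the function $\log\theta_P$ has a negative second derivative in the variable $r^2$. Its slope at $0$ is $1/(4h^4)-1/(2h^2)>0$. So the critical set of $f=-\theta_P$ consists of a nondegenerate maximum at the origin and a circle $\Gamma$ of radially nondegenerate minima. The radius of $\Gamma$ solves $r=(I_1/I_0)(r/h^2)$ and equals $1-O(h^2)$.

Let $g$ be a polynomial and let $t$ be small. Then $f+tg$ has one interior local maximum, which is near the origin. By Alexander duality, a sublevel set has $H_1$ of rank one if it separates that point from infinity, and of rank zero otherwise. Separation first occurs at the maximum, over all angles, of the radial minimum of $f+tg$. The diagram is therefore the single point
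$$
\Big(f(\Gamma)+t\max_\Gamma g,\ \ f(0)+t\,g(0)\Big)+O(t^2).
$$
This identifies $\Psi$ on polynomials, and hence on continuous functions.

We have $\mathbb G(0)=0$, since the kernel centered at the origin is constant on the unit circle. Let $\mathbb G'$ be an independent copy of $\mathbb G$. The empirical and bootstrap processes converge jointly to $(\mathbb G,\mathbb G')$, and this pair is symmetric under a change of sign. Theorem 5 gives
$$
(T_n,T_n^*)\rightsquigarrow(L,L^*)=\Big(\big|\max_\Gamma\mathbb G\big|,\ \big|\max_\Gamma(\mathbb G+\mathbb G')-\max_\Gamma\mathbb G\big|\Big).
$$
By rotational symmetry, $\mathbb G$ averages to zero over $\Gamma$. Its variance $\sigma_h^2$ there is constant and positive. So $L>0$ almost surely, and Theorem 8 gives (7).

As $h\to0$, we have $\sigma_h^2\asymp h$. Points of $\Gamma$ at distance at least $\sqrt h$ have covariance at most $e^{-1/(4h)}$. Sudakov's inequality gives
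$$
\nu_h:=\mathbb E\max_\Gamma\mathbb G\ \ge\ c\,\sigma_h\sqrt{\log(1/h)} .
$$
By Gaussian concentration, $\max_\Gamma\mathbb G/\nu_h\to1$ in probability. Since $\mathbb G+\mathbb G'$ has the law of $\sqrt2\,\mathbb G$, also $\max_\Gamma(\mathbb G+\mathbb G')/\nu_h\to\sqrt2$. Hence $L^*/L\to\sqrt2-1$ in probability.

On the event $T_n\le\hat t_\alpha$, the conditional probability that $T_n^*\ge T_n$ is at least $\alpha$. Markov's inequality and the portmanteau theorem give
$$
\limsup_{n\to\infty}\mathbb P(T_n\le\hat t_\alpha)\le\alpha^{-1}\,\mathbb P(L^*\ge L).
$$
The right side tends to zero as $h\to0$. ∎

## 8. Extensions

### 8.1 Comparing Two Point Clouds

Suppose that we have independent samples of size $n$ from $P$ and $P'$. We want to test the hypothesis $d_I(M,M')=0$. It is much weaker than $P=P'$, so the samples are not exchangeable under it. Pair the observations by index and subsample $\ell$ pairs. Reject when $\sqrt n\,d_I(\hat M,\hat M')$ exceeds the $1-\alpha$ quantile of the numbers $\sqrt\ell\,d_I(\hat M^K,\hat M'^K)$.

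**Corollary 15 (Two Samples).** *Suppose that $P$ and $P'$ satisfy (A), with common $\kappa$ and $q_1$ in case (D). Let $\mathbb G$ and $\mathbb G'$ be their independent limit processes. Then*
$$
\sqrt n\,\big(d_I(\hat M,\hat M')-d_I(M,M')\big)\rightsquigarrow\Psi(\mathbb G,\mathbb G').
$$
*If $d_I(M,M')=0$ and $\mathbb P(\Psi(\mathbb G,\mathbb G')=0)<1-\alpha$, the rejection probability tends to $\alpha$. If $d_I(M,M')>0$, it tends to one.*

*Proof.* The limit follows from Theorem 5, as in Theorem 7. Under the null hypothesis $\Psi\ge0$, so Lemma 6 and the proof of Theorem 8 apply to the pairs. Under the alternative, the statistic has order $\sqrt n$, while the critical value is $O(\sqrt\ell)$ by (4). ∎

### 8.2 The Matching Distance

For homology, the matching distance is the supremum of the bottleneck distances between the restrictions of two modules to the lines $a+\lambda v$ with $\min_iv_i=1$. It is at most $d_I$ (Landi, 2018). For two parameters it can be computed in polynomial time from finite presentations (Kerber, Lesnick and Oudot, 2019).

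Apply Theorem 4 with $p=1$, treating $(a,v)$ as extra parameters, and take the supremum. This shows that the matching distance is also definable in families. Theorem 5, parts 1 and 2 of Theorem 7, Theorem 8 and Corollary 15 use only definability, the triangle inequality and the Lipschitz bound. They therefore hold for the matching distance as well.

### 8.3 Other Estimators

Theorem 5 does not involve independent sampling. Let $A[\cdot]$ be admissible and let $\theta$ be definable. Suppose that $r_n(\hat\theta-\theta)\rightsquigarrow\mathbb G$ in $\ell^\infty(Z)$, where $r_n\to\infty$ and $\mathbb G$ has continuous paths. Then $r_n\,\mathsf d(\hat\theta,\theta)\rightsquigarrow\Phi(\mathbb G)$. This covers, for example, the sublevel filtration of an estimated analytic mean function with values in $\mathbb R^p$, by taking $Z=\mathcal X\times\{1,\dots,p\}$.

## 9. Discussion

### 9.1 Tameness Versus Genericity

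The Morse assumption in CFL+ provides a formula for the topological error. Inference by subsampling needs less, namely that the error has a first-order expansion along each ray. Definability provides this even when no formula is known. It holds for symmetric and singular examples, and it is automatic after Gaussian smoothing.

### 9.2 Future Work

Theorem 8 is pointwise in $P$ and gives no rate for the coverage error. Uniform validity is proved here only for kernels, in Theorem 13. For the DTM and the multicover we make no claim about distributions that are not tame, although by Lemma 1 every distribution becomes tame after arbitrarily small Gaussian noise is added. It would be useful to extend Section 6 to these two filtrations, and to allow $s_0$ in (K) or $m_0$ in (D) to decrease with $n$.
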